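\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\title[Families of extensions of a Diophantine triple]{There is no one-parameter family of rational Diophantine septuples through a fixed triple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Diophantine sextuples, Diophantine septuples, elliptic curve, Bombieri--Lang conjecture}
\subjclass[2020]{11D09, 11G05, 14G05}

\begin{document}

\begin{abstract}
A set of $m$ nonzero rationals is a rational Diophantine $m$-tuple if each of its pairwise products is one less than a square. Dujella, Kazalicki, Miki\'c and Szikszai extended certain triples to infinitely many sextuples by means of a point of order $3$, and doubted that their method could reach septuples. In this paper, we prove that no algebraic one-parameter family of extensions of a fixed triple contains infinitely many rational septuples, and that their families are the only ones with infinitely many sextuples. For non-isotrivial triples over $\Q(\tau)$ we remove the restriction to one-parameter families: each lies in only finitely many septuples. Over $\Q$ the same conclusion follows from the Bombieri--Lang conjecture for one explicit surface attached to the triple.
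\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $K$ be a field of characteristic $0$ and let $q\in K^\times$. A set of $m$ nonzero elements of $K$ is a \emph{$D(q)$-$m$-tuple over $K$} if $xy+q$ is a square in $K$, possibly zero, for any two distinct members $x,y$. For $K=\Q$ and $q=1$ these are the \emph{rational Diophantine $m$-tuples}. The basic problem is to decide how large $m$ can be. Over the integers the answer is $4$, by He, Togb\'e and Ziegler \cite{HTZ}. Over the rationals, quintuples go back to Euler, and the first sextuples are due to Gibbs \cite{G}. Nobody has found a septuple (see \cite{DKP2} for the situation in 2026). An absolute bound for $m$ follows from Lang's conjecture, by the work of Caporaso, Harris and Mazur \cite{CHM}, but this argument gives no value for it. For quintuples with $q\ne1$ see \cite{Dr,DF}.

By Faltings' theorem a rational quadruple has finitely many extensions. A triple can have infinitely many, because its extensions come from points of an elliptic curve. Let $\{a,b,c\}$ be a $D(q)$-triple, write
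$$
ab+q=r^2,\qquad ac+q=s^2,\qquad bc+q=t^2,
$$
and consider the induced curve
\begin{equation}\label{eq:E}
E:\qquad y^2=f(x),\qquad f(x)=(ax+q)(bx+q)(cx+q).
\end{equation}
If $q=\kappa^2$ with $\kappa\in K$, then $E(K)$ contains the points
$$
P=[0,\kappa^3],\qquad S=\left[\frac{q^2}{abc},\frac{\kappa^3rst}{abc}\right].
$$
Dujella \cite{D1,D2} showed that for $T\in P+2E(K)$ the set
\begin{equation}\label{eq:five}
\{a,b,c,x(T),x(T+S)\}
\end{equation}
is a quintuple, apart from finitely many degenerate choices of $T$. Quintuples of the form \eqref{eq:five} are called \emph{regular}. Dujella, Kazalicki, Miki\'c and Szikszai \cite{DKMS} observed that if $S$ has order $3$, then
\begin{equation}\label{eq:six}
\{a,b,c,x(T),x(T+S),x(T-S)\}
\end{equation}
is a sextuple, and they found infinitely many rational triples with this property. Other parametric sextuples were obtained later, e.g.\ in \cite{DK,DKP1}. The last remark of \cite{DKMS} points out that translation by $S$ cannot supply a seventh element. This leaves room for other translations, for multiples of $T$, and for arbitrary algebraic relations between the new elements. Our main result excludes all of them.

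We call a field \emph{real} if $-1$ is not a sum of squares in it. Examples are $\Q$, the number fields with a real embedding, and the rational function field $\Q(\tau)$.

\begin{theorem}\label{tm1}
Let $K$ be a finitely generated real field, let $\{a,b,c\}$ be a $D(q)$-triple over $K$, and let $V\subset\mathbb{A}^k$ be an algebraic curve over $K$, possibly reducible. Suppose that $\{a,b,c,d_1,\ldots,d_k\}$ is a $D(q)$-$(k+3)$-tuple for infinitely many $(d_1,\ldots,d_k)\in V(K)$. Then $k\le3$. Moreover:
\begin{itemize}
\item[a)] If $k=3$, then $q$ is a square, $S$ has order $3$, and all but finitely many of these sextuples have the form \eqref{eq:six}.
\item[b)] If $k=2$, then $q$ or $-q$ is a square. If $q$ is a square, then all but finitely many of these quintuples are regular.
\end{itemize}
\end{theorem}

For example, whatever integers $n_1,\ldots,n_4$ and points $Q_1,\ldots,Q_4\in E(\Q)$ are chosen, the numbers $x([n_i]T+Q_i)$, with $T\in E(\Q)$, extend the triple to at most finitely many septuples.

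To pass from curves to all extensions of a triple, we use the surface
\begin{equation}\label{eq:Y}
Y:\qquad y_1^2=f(x_1),\qquad y_2^2=f(x_2),\qquad w^2=x_1x_2+q.
\end{equation}
It is of general type (Lemma \ref{lem:Y}). For $K=\Q$, the Bombieri--Lang conjecture therefore predicts that $Y(\Q)$ is not Zariski dense.

\begin{theorem}\label{tm2}
Let $\{a,b,c\}$ be a $D(q)$-triple over $K$. Assume that either
\begin{itemize}
\item[(A)] $K=\Q(\tau)$ and the $j$-invariant of $E$ is not constant, or
\item[(B)] $K=\Q$ and the Bombieri--Lang conjecture holds for $Y$.
\end{itemize}
Then the following holds for the $D(q)$-tuples over $K$ which contain $\{a,b,c\}$.
\begin{itemize}
\item[a)] There are only finitely many septuples.
\item[b)] There are infinitely many sextuples if and only if $q$ is a square, $S$ has order $3$ and $E(K)$ is infinite. In that case all but finitely many have the form \eqref{eq:six}.
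\item[c)] If $q$ is a square, then all but finitely many quintuples are regular. If neither $q$ nor $-q$ is a square, then there are only finitely many quintuples.
\end{itemize}
\end{theorem}

Theorem \ref{tm1} and case (A) of Theorem \ref{tm2} are unconditional, and the bound $k\le 3$ is attained by the families of \cite{DKMS}. These results fall short of solving the basic problem. They do not decide whether a single rational septuple exists, and they give no absolute bound for $m$.

Here is an outline of the proof. Two new elements which vary in a one-parameter family define a translate of an elliptic curve in $E\times E$. This translate must be tangent to the curve $x_1x_2+q=0$ wherever it meets it. In Section \ref{sec4} we show that all tangencies lie over the roots of a single quartic polynomial, which bounds the degree of the translate. Only the relations $T'=T+Q$ and $T'=[2]T+Q$ remain, and we settle them in Section \ref{sec5}. Using differentials to find the curves of low genus on a surface is an idea of Bogomolov; Vojta \cite{V} applied it to a similar system of square conditions.

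\section{Induced elliptic curves}\label{sec2}

\noindent From now on $K$ is a real field and $\{a,b,c\}$ is a $D(q)$-triple over $K$. At most one of $r,s,t$ is zero, and at most one of $q,-q$ is a square. The points of order $2$ on $E$ have $x$-coordinates $-q/a$, $-q/b$, $-q/c$, so they are defined over $K$. Since $f(0)\neq0$, the function $x$ has two simple zeros on $E$. It has a double pole at $\OO$.

The substitution $X=abc\,x$ turns $(abc)^2f(x)$ into $(X+qbc)(X+qac)(X+qab)$. Hence, for any field $F\supset K$, the $2$-descent homomorphism $E(F)\to (F^\times/F^{\times2})^3$ is
\begin{equation}\label{eq:delta}
\delta([x,y])=\bigl(bc(ax+q),\ ac(bx+q),\ ab(cx+q)\bigr),
\end{equation}
where a vanishing entry is replaced by the product of the other two. Its kernel is $2E(F)$ (see \cite[Chapter IV]{Kn}).

\begin{lemma}\label{lem:half}
Let $K$ be algebraically closed in $F$, and let $T,T'\in E(F)$. Suppose that $ax+q$, $bx+q$, $cx+q$ take values in $F^{\times2}$ at both points, and that $Q=T'-T$ lies in $E(K)$. Then every $U\in E(\overline K)$ with $[2]U=\pm Q$ lies in $E(K)$.
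\end{lemma}

\begin{proof}
We have $\delta(T)=\delta(T')$, so $Q=[2]U_0$ with $U_0\in E(F)$. The point $U_0$ is algebraic over $K$, hence lies in $E(K)$. Finally, $U\in\pm U_0+E[2]$.
\end{proof}

The next identity is \cite[Proposition 1]{DKMS}, read in the function field of $E$.

\begin{lemma}\label{lem:gamma}
Let $Q\in E(K)$, $Q\neq\OO$, and put $\xi=x(Q)$. There is a function $\gamma\in K(E)$ such that, for a variable point $U$ of $E$,
\begin{equation}\label{eq:gamma}
abc\,\xi\,\bigl(x(U)x(U+Q)+q\bigr)=\gamma(U)^2-\Delta,\qquad \Delta=q(q^2-abc\,\xi).
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\ell x+\gamma$ be the line through $U$ and $Q$. Then
$$
f(x)-(\ell x+\gamma)^2=abc\,(x-\xi)\bigl(x-x(U)\bigr)\bigl(x-x(U+Q)\bigr).
$$
The constant terms give $\gamma^2=q^3+abc\,\xi\,x(U)x(U+Q)$, which is \eqref{eq:gamma}.
\end{proof}

For $Q=\pm S$ we have $abc\,\xi=q^2$, so $x(U)x(U+Q)+q=(\gamma/q)^2$. This accounts for \eqref{eq:five} and \eqref{eq:six}. The following converse is the core of the paper. It is proved in Sections \ref{sec4} and \ref{sec5}.

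\begin{proposition}\label{prop}
Let $\Gamma$ be a smooth, projective, geometrically irreducible curve over $K$ of genus at most $1$, with $\Gamma(K)\ne\emptyset$, and let $F=K(\Gamma)$. Let $\{a,b,c,d,e\}$ be a $D(q)$-quintuple over $F$ with $d\notin K$, and choose $T,T'\in E(F)$ with $x(T)=d$, $x(T')=e$. After replacing $T'$ by $-T'$ if necessary, the point $Q=T'-T$ lies in $E(K)$, and one of the following holds:
\begin{itemize}
\item[i)] $q$ is a square in $K$ and $Q=\pm S$;
\item[ii)] $-q$ is a square in $K$, the point $Q$ has order $2$, and $Q=[2]U$ for some $U\in E(K)$ with $x(U)^2=-q$.
\end{itemize}
\end{proposition}

We will also use the curve attached to a quadruple. If $d\in K\setminus\{0,a,b,c\}$, let $C_d$ be the curve with function field
$$
K\bigl(x,\sqrt{ax+q},\sqrt{bx+q},\sqrt{cx+q},\sqrt{dx+q}\,\bigr).
$$
It is a geometrically irreducible Galois cover of $\mathbb{P}^1$ of degree $16$, with five branch points of index $2$. Thus $C_d$ has genus $5$.

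\section{Curves of extensions and proof of Theorem \ref{tm1}}\label{sec3}

\noindent Faltings' theorem \cite{F} states that a curve of genus at least $2$ over a finitely generated field of characteristic $0$ has finitely many rational points.

We may assume that $k\ge2$. Let $\Sigma$ be any infinite set of points of $V(K)$ which extend the triple. For each of them choose square roots of all the elements $ad_i+q$, $bd_i+q$, $cd_i+q$ and $d_id_j+q$ $(i<j)$. This gives infinitely many $K$-points on a finite cover of $V$. Their Zariski closure has a one-dimensional component. This component is geometrically irreducible, because its $K$-points are dense. Let $\Gamma$ be its smooth projective model and let $F=K(\Gamma)$. Since $\Gamma(K)$ is infinite, $\Gamma$ has genus at most $1$.

The coordinates $d_1,\ldots,d_k\in F$ extend $\{a,b,c\}$ to a $D(q)$-$(k+3)$-tuple over $F$, and one of them, say $d_1$, is not constant. Choose $T_i\in E(F)$ with $x(T_i)=d_i$. By Proposition \ref{prop} we can fix the signs so that every $T_i-T_1$ is constant. Then no $T_i$ and no sum $T_i+T_j$ is constant. We apply the proposition to each pair $d_i,d_j$, and find that all differences $T_j-T_i$ with $i\neq j$ satisfy i), or all of them satisfy ii). In particular, $q$ or $-q$ is a square.

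Suppose that $-q$ is a square. At most two points $Q$ satisfy ii), one for each square root of $-q$. If $k\ge3$, then $T_2-T_1$, $T_3-T_1$ and $T_3-T_2$ would be three distinct such points. Hence $k=2$.

Suppose that $q$ is a square. The points $T_2,\ldots,T_k$ are distinct and lie in $\{T_1+S,T_1-S\}$, so $k\le3$. If $k=3$, then $T_3-T_2=\pm S$ gives $[2]S=\pm S$. As $S\ne\OO$, the point $S$ has order $3$. Specializing at points of $\Gamma(K)$, we see that infinitely many members of $\Sigma$ give tuples of the form \eqref{eq:five} if $k=2$, and of the form \eqref{eq:six} if $k=3$. Since $\Sigma$ was an arbitrary infinite set of extensions on $V$, the exceptions form a finite set. This proves Theorem \ref{tm1}.

\section{Counting tangencies}\label{sec4}

\noindent In this section we work over $\overline K$. We write $([x_1,y_1],[x_2,y_2])$ for a point of $E\times E$. A divisor is \emph{even} if all its coefficients are even.

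\begin{lemma}\label{lem:count}
Let $\Gamma_0\subset E\times E$ be a translate of an elliptic curve whose two projections to $E$ have degrees $N_1,N_2\geq1$. Then the function $\psi=x_1x_2+q$ is not identically zero on $\Gamma_0$. If its divisor on $\Gamma_0$ is even, then:
\begin{itemize}
\item[a)] $N_1+N_2\le8$;
\item[b)] if $N_1+N_2=5$, then $\psi$ vanishes at a point of $\Gamma_0$ both of whose coordinates have order $2$.
\end{itemize}
\end{lemma}

\begin{proof}
Both projections are unramified, and they pull $dx/y$ back to proportional differentials. So there are a nowhere vanishing regular vector field $\partial$ on $\Gamma_0$ and a constant $\lambda\ne0$ such that $\partial x_1=y_1$ and $\partial x_2=\lambda y_2$. Put
$$
u=x_1,\qquad v=-q/x_2,\qquad g(X)=\lambda^2qX(X-a)(X-b)(X-c),\qquad G=g-f.
$$
Then $\psi=x_2(u-v)$, $\partial v=\lambda qy_2/x_2^2$, and
$$
(\partial u)^2=f(u),\qquad (\partial v)^2=g(v).
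$$
Subtracting, we get
\begin{equation}\label{eq:key}
\partial(u-v)\cdot(\partial u+\partial v)=-G(u)+\bigl(g(u)-g(v)\bigr).
\end{equation}
The polynomial $G$ has degree $4$ and $u$ is not constant. Hence $u\ne v$, that is, $\psi\neq0$.

Assume now that the divisor of $\psi$ is even. The function $x_i$ has $N_i$ double poles on $\Gamma_0$, and its zeros are simple. A pole of one of $x_1,x_2$ cannot be a zero of the other, since it would be a simple pole of $\psi$. Thus $\psi$ has exactly $2(N_1+N_2)$ poles, and as many zeros, counted with multiplicity. At a zero of $\psi$, both $x_1$ and $x_2$ are finite and nonzero.

Let $R$ be a zero of $\psi$, of order $n\ge2$. Then $u-v$ has order $n$ at $R$, so $u(R)=v(R)$ and $\partial u(R)=\partial v(R)$. It follows that $\rho=u(R)$ is a root of $G$; let $\mu$ be its multiplicity. At $R$ we have
$$
x_1=\rho,\qquad x_2=-q/\rho,\qquad y_1^2=f(\rho),\qquad y_1=\lambda qy_2/x_2^2.
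$$
So $\rho$ determines $R$ up to the automorphism $-1$ of $E\times E$. We bound $n$ by means of \eqref{eq:key}, in which $g(u)-g(v)$ has order at least $n$ at $R$.

\noindent\textbf{Case 1.} $f(\rho)\neq0$\\
Here $R\ne-R$, the function $u-\rho$ has order $1$, and $\partial u+\partial v$ takes the value $2y_1\ne0$. The left side of \eqref{eq:key} has order $n-1$. Hence so does $G(u)$, and $n=\mu+1\le2\mu$.

\noindent\textbf{Case 2.} $f(\rho)=0$\\
Here $y_1=y_2=0$, so $R=-R$ and $u-\rho$ has order $2$. We claim that again $n\le2\mu$. This is clear if $n=2$. If $n>2$, then $\partial^2v(R)=\partial^2u(R)=f'(\rho)/2\neq0$, so $\partial u+\partial v$ has order $1$. The left side of \eqref{eq:key} then has order $n$, and the order $2\mu$ of $G(u)$ is at least $n$.

There are at most two zeros above each root of $G$, and the multiplicities $\mu$ add up to $4$. Therefore $2(N_1+N_2)\le16$, which is a).

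Let $N_1+N_2=5$, so that $\psi$ has $10$ zeros. The curves $\Gamma_0$ and $-\Gamma_0$ are cosets of the same subgroup, hence they are equal or disjoint. If they were disjoint, there would be at most one zero above each root of $G$, and at most $8$ zeros counted with multiplicity. So $\Gamma_0=-\Gamma_0$. Since $\psi$ is invariant under $-1$, the zeros in Case 1 come in pairs $R,-R$ with the same even order. Their total is divisible by $4$. As $10$ is not, some zero falls under Case 2. This proves b).
\end{proof}

\section{Doubling and translations}\label{sec5}

\noindent We now examine the two kinds of curves which Lemma \ref{lem:count} will leave over a real field.

\begin{lemma}\label{lem:double}
There is no $Q\in E(\overline K)$ for which the function $\psi(U)=x(U)\,x([2]U+Q)+q$ has an even divisor on $E$.
\end{lemma}

\begin{proof}
Suppose that there is one. Lemma \ref{lem:count}\,b), applied to the graph of $U\mapsto[2]U+Q$, gives a point $U_0$ of order $2$ such that $[2]U_0+Q=Q$ has order $2$ and $x(U_0)x(Q)=-q$.

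The map $U\mapsto[2]U+Q$ is the duplication map for the group law with origin $Q$. Let $z$ be a fractional linear function of $x$ with its pole at $x(Q)$. Let $\Phi(z)=z^3+Az^2+Bz+C$ be the polynomial whose roots are the values of $z$ at the other three points of $E[2]$. These roots are distinct. The duplication formula says that $z([2]U+Q)=L(z(U))$, where
$$
L(z)=\frac{z^4-2Bz^2-8Cz+B^2-4AC}{4\Phi(z)},
$$
and this fraction is in lowest terms. We put $x_1=x(U)$, $x_2=x([2]U+Q)$ and $z=z(U)$. Recall that $x-\varepsilon$ has an even divisor on $E$ when $f(\varepsilon)=0$, and so does each linear factor of $\Phi(z)$. All other linear polynomials in $z$ have simple zeros on $E$.

\noindent\textbf{Case 1.} $U_0\neq Q$\\
After relabelling, $x(Q)=-q/a$ and $x(U_0)=-q/b$. Then $ab=-q$ and $a^2+q\neq0$. Take $z=(x-a)/(ax+q)$. The roots of $\Phi$ are
\begin{equation}\label{eq:roots}
0,\qquad \frac1a,\qquad -\frac{ac+q}{q(c-a)},
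\end{equation}
so $C=0$. We have $(a^2+q)\psi=(ax_1+q)(ax_2+q)\bigl(qzL(z)+1\bigr)$ and
$$
qzL(z)+1=\frac{N(z)}{4(z^2+Az+B)},\qquad N(z)=q(z^2-B)^2+4(z^2+Az+B).
$$
Thus $N(z)$ has an even divisor on $E$. It is coprime to $z^2+Az+B$, so its nonzero roots have even multiplicity. Since $\deg N=4$, the multiplicity of $0$ is even too. There is no cubic term, so $N=q(z^2+\beta)^2$ for some $\beta$. Comparing coefficients, we obtain $A=0$, $q\beta=2-qB$ and $q\beta^2=qB^2+4B$. Hence $qB=1/2$.

By \eqref{eq:roots}, the equation $A=0$ gives $B=-1/a^2$ and $a(ac+q)=q(c-a)$. Therefore $q=-a^2/2$, $b=a/2$ and $c=2a/3$. But then $s^2=a^2/6$ and $t^2=-a^2/6$, which is impossible in a real field.

\noindent\textbf{Case 2.} $U_0=Q$\\
Put $\varepsilon=x(Q)$, so that $\varepsilon^2=-q$, and take $z=1/(x-\varepsilon)+1/(2\varepsilon)$. Then
$$
\psi=\varepsilon(x_1-\varepsilon)(x_2-\varepsilon)\bigl(z+L(z)\bigr),\qquad
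z+L(z)=\frac{5z^4+4Az^3+2Bz^2-4Cz+B^2-4AC}{4\Phi(z)}.
$$
The last numerator is coprime to $\Phi$ and has an even divisor on $E$. So it equals $5(z^2+\alpha z+\beta)^2$ for some $\alpha,\beta\in\overline K$. This means that
$$
A=\tfrac52\alpha,\qquad B=\tfrac52\alpha^2+5\beta,\qquad C=-\tfrac52\alpha\beta,\qquad 16\beta^2+40\alpha^2\beta+5\alpha^4=0.
$$
The last equation gives $\beta=\alpha^2(2\theta-5)/4$ with $\theta^2=5$. Substituting, we find
$$
\Phi(z)=\Bigl(z+\frac{\theta\alpha}{2}\Bigr)^2\Bigl(z+\frac{(5-2\theta)\alpha}{2}\Bigr),
$$
whereas $\Phi$ has distinct roots.
\end{proof}

\begin{lemma}\label{lem:translate}
Let $Q\in E(K)$, $Q\ne\OO$, and suppose that all points $U$ with $[2]U=\pm Q$ lie in $E(K)$. If $\psi(U)=x(U)x(U+Q)+q$ has an even divisor on $E$, then $Q$ satisfies \textup{i)} or \textup{ii)} of Proposition \ref{prop}.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{lem:gamma}. If $\xi=0$, then $\psi$ has a simple pole at $\OO$. So $\xi\neq0$, and the poles of $\psi$ are the double poles $\OO$ and $-Q$. By \eqref{eq:gamma}, $\gamma$ has simple poles at these two points and no others. Hence $\gamma$ has degree $2$, and its fibres are the divisors $(U)+(-Q-U)$.

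\noindent\textbf{Case 1.} $\Delta=0$\\
Then $\xi=q^2/(abc)$, and the three expressions in \eqref{eq:delta} take the values $qt^2$, $qs^2$, $qr^2$ at $Q$. At least two of them are nonzero. Since $Q\in2E(K)$, it follows that $q$ is a square. Thus $Q=\pm S$, which is i).

\noindent\textbf{Case 2.} $\Delta\ne0$\\
The divisor of zeros of $\psi$ is the sum of the two disjoint fibres $\gamma=\pm\sqrt\Delta$. Each of them must be a double point. So $\psi$ has two distinct zeros $U_1,U_2$ with $[2]U_i=-Q$, and they lie in $E(K)$. As $U_i+Q=-U_i$, we get $x(U_i)^2=-q$. In particular, $-q$ is a square in $K$. If $x(U_2)=x(U_1)$, then $U_2=-U_1$, so $Q=-Q$ and ii) holds.

It remains to exclude $x(U_2)=-x(U_1)$. Dividing $a,b,c$ and $x$ by $x(U_1)$, we may assume that $q=-1$, $x(U_1)=1$ and $x(U_2)=-1$. The point $U_2-U_1$ has order $2$, and after relabelling it is $[1/c,0]$. Translation by it induces an involution $x\mapsto x'$ of the projective line, which exchanges
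$$
1\leftrightarrow-1,\qquad \infty\leftrightarrow 1/c,\qquad 1/a\leftrightarrow1/b.
$$
The first two pairs show that the involution is given by $c(xx'+1)=x+x'$. The third pair then gives $c(1+ab)=a+b$. Since $1+ab=2+r^2$, we obtain
$$
y(U_1)^2=(a-1)(b-1)(c-1)=-\frac{(a-1)^2(b-1)^2}{2+r^2}.
$$
In a real field this forces $y(U_1)=0$. Hence $Q=-[2]U_1=\OO$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
If $e$ were constant, then $d$ would give a nonconstant map from $\Gamma$ to the curve $C_e$ of genus $5$. So $T$ and $T'$ are both nonconstant maps $\Gamma\to E$. In particular $\Gamma$ has genus $1$, and we choose a point of $\Gamma(K)$ as its origin.

The action on differentials embeds $\operatorname{End}_K(E)$ in $K$. A real field contains no imaginary quadratic order, so $\operatorname{End}_K(E)=\mathbb{Z}$, and $\operatorname{Hom}_K(\Gamma,E)$ is infinite cyclic. Hence, after a possible change of the sign of $T'$, we can write
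$$
T=[n_1]\varphi+Q_1,\qquad T'=[n_2]\varphi+Q_2,
$$
where $\varphi:\Gamma\to E$ is an isogeny, $Q_1,Q_2\in E(K)$, and $n_1,n_2$ are coprime positive integers. The image $\Gamma_0$ of $(T,T')$ is a translate of an elliptic curve, and its projections have degrees $n_1^2$ and $n_2^2$.

The map $\Gamma\to\Gamma_0$ is unramified, and it pulls $x_1x_2+q$ back to the square $de+q$. By Lemma \ref{lem:count} this function is nonzero, so its divisor on $\Gamma_0$ is even. Part a) of that lemma gives $n_1^2+n_2^2\le8$. Thus $(n_1,n_2)$ is $(1,1)$, $(1,2)$ or $(2,1)$. Lemma \ref{lem:double} excludes the last two pairs. Therefore $Q=T'-T=Q_2-Q_1$ lies in $E(K)$, and $Q\neq\OO$ because $d\ne e$. The result now follows from Lemmas \ref{lem:half} and \ref{lem:translate}.
\end{proof}

\section{The surface of quintuples and proof of Theorem \ref{tm2}}\label{sec6}

\noindent As a projective model of \eqref{eq:Y} we take the normalization of $E\times E$ in the field obtained by adjoining $\sqrt{x_1x_2+q}$. We denote it again by $Y$.

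\begin{lemma}\label{lem:Y}
The surface $Y$ is of general type. Over $\overline K$ it contains only finitely many curves of geometric genus at most $1$.
\end{lemma}

\begin{proof}
Let $Z$ be the pull-back to $E\times E$ of the curve $x_1x_2+q=0$ in $\mathbb{P}^1\times\mathbb{P}^1$, and let $H=\{\OO\}\times E+E\times\{\OO\}$. The divisor of $x_1x_2+q$ is $Z-2H$. The curve $Z$ is smooth wherever one of the two maps $x_i:E\to\mathbb{P}^1$ is unramified. At its remaining points it has a local equation $\zeta_1^2=\zeta_2^2$, so these are ordinary nodes. Hence $Y$ is a double cover branched along the nodal curve $Z$. Its singularities are of type $A_1$, and its canonical divisor is the pull-back of the ample divisor $H$. So $Y$ is of general type.

A curve of genus at most $1$ on $Y$ maps onto a translate $\Gamma_0$ of an elliptic curve in $E\times E$, and its normalization is unramified over $\Gamma_0$. Unless $\Gamma_0$ is a component of $Z$ or $H$, the divisor cut out by $Z$ on $\Gamma_0$ is therefore even. By Lemma \ref{lem:count}\,a), either one projection is constant on $\Gamma_0$ or $\Gamma_0\cdot H\le8$. Only finitely many elliptic subgroups of $E\times E$ have degree below a given bound. For each of them, all but finitely many translates meet the ample reduced curve $Z$ transversally in a nonempty set. This leaves finitely many possibilities for $\Gamma_0$.
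\end{proof}

In case (A) we need the following special case of a theorem of Xie and Yuan \cite{XY}.

\begin{theorem}\label{tm:XY}
Let $X$ be a projective variety over $\mathbb{C}(\tau)$ which has a finite morphism to an abelian variety with trivial $\mathbb{C}(\tau)/\mathbb{C}$-trace. Let $\operatorname{Sp}(X)$ be the Zariski closure of the union of the images of all nonconstant rational maps from abelian varieties to $X$, taken over the algebraic closure. Then $X\setminus\operatorname{Sp}(X)$ has finitely many $\mathbb{C}(\tau)$-points.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tm2}]
We first note that $Y(K)$ is not Zariski dense. In case (B) this is the hypothesis. In case (A) the abelian surface $E\times E$ has trivial trace, since $j(E)$ is not constant. An abelian variety cannot dominate a surface of general type or a curve of genus at least $2$. So $\operatorname{Sp}(Y)\neq Y$ by Lemma \ref{lem:Y}, whose proof works over any algebraically closed extension of $K$, and Theorem \ref{tm:XY} applies.

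Let $W\subset\mathbb{A}^2$ be the Zariski closure of the set of pairs $(d,e)\in K^2$ such that $\{a,b,c,d,e\}$ is a $D(q)$-quintuple. Each pair comes from a point of $Y(K)$, so $\dim W\le1$. For fixed $d$ there are finitely many such pairs, by Faltings' theorem for $C_d$. Hence no vertical line is a component of $W$, and the first projection $W\to\mathbb{A}^1$ has finite fibres. It follows that for each $k\ge2$ the closed set
$$
V_k=\{(d_1,\ldots,d_k)\in\mathbb{A}^k:\ (d_1,d_i)\in W\text{ for }2\le i\le k\}
$$
has dimension at most $1$. It contains every extension of $\{a,b,c\}$ to a $(k+3)$-tuple. Theorem \ref{tm1}, applied to $V_4$, $V_3$ and $V_2$, now gives all the assertions except the existence statement in b).

That statement is the construction of \cite{DKMS}, which we recall. Let $q$ be a square, let $S$ have order $3$, and let $E(K)$ be infinite. Then $S=-[2]S\in2E(K)$. For $T\in P+2E(K)$, the points $T$ and $T\pm S$ all have the image $\delta(P)=(bc,ac,ab)$. Any two of them differ by $\pm S$. By \eqref{eq:delta} and \eqref{eq:gamma}, the set \eqref{eq:six} is a $D(q)$-sextuple for all but finitely many such $T$.
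\end{proof}

\section{Some concluding remarks}

\begin{remark}
Hypotheses (A) and (B) were used only to show that $Y(K)$ is not dense. So the following holds over $\Q$ without any conjecture: if a triple lies in infinitely many septuples, then the pairs $(d,e)$ which extend it to a quintuple satisfy no nonzero polynomial equation.
\end{remark}

\begin{remark}
Let $q=1$. It is shown in \cite[Section 3]{DKMS} that $1+(abc)^2$ is a square when $S$ has order $3$. This cannot happen for nonzero integers $a,b,c$. Thus no triple of integers, such as $\{1,3,8\}$, has a one-parameter family of extensions containing infinitely many rational sextuples. Under the Bombieri--Lang conjecture for surfaces, each such triple lies in only finitely many rational sextuples.
\end{remark}

\begin{remark}
The proof of Lemma \ref{lem:count} depends on $\lambda$ being constant, and for this the triple has to be fixed. A one-parameter family of rational Diophantine septuples is therefore not ruled out altogether. By Theorem \ref{tm1}, at least five of its seven elements would have to vary.
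\end{remark}

\begin{thebibliography}{99}

\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. \textbf{10} (1997), 1--35.

\bibitem{Dr} G. Dra\v{z}i\'c, \emph{Rational $D(q)$-quintuples}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{116} (2022).

\bibitem{D1} A. Dujella, \emph{On Diophantine quintuples}, Acta Arith. \textbf{81} (1997), 69--79.

\bibitem{D2} A. Dujella, \emph{Diophantine $m$-tuples and elliptic curves}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 111--124.

\bibitem{DF} A. Dujella and C. Fuchs, \emph{On a problem of Diophantus for rationals}, J. Number Theory \textbf{132} (2012), 2075--2083.

\bibitem{DK} A. Dujella and M. Kazalicki, \emph{More on Diophantine sextuples}, in: Number Theory -- Diophantine Problems, Uniform Distribution and Applications, Springer, 2017, 227--235.

\bibitem{DKMS} A. Dujella, M. Kazalicki, M. Miki\'c and M. Szikszai, \emph{There are infinitely many rational Diophantine sextuples}, Int. Math. Res. Not. IMRN (2017), no.~2, 490--508.

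\bibitem{DKP1} A. Dujella, M. Kazalicki and V. Petri\v{c}evi\'c, \emph{Rational Diophantine sextuples containing two regular quadruples and one regular quintuple}, Acta Math. Spalatensia \textbf{1} (2021), 19--27.

\bibitem{DKP2} A. Dujella, M. Kazalicki and V. Petri\v{c}evi\'c, \emph{Seven squares from three numbers}, arXiv:2604.08729.

\bibitem{F} G. Faltings, \emph{Complements to Mordell}, in: G. Faltings, G. W\"ustholz et al., Rational Points, Vieweg, 1984, 203--227.

\bibitem{G} P. Gibbs, \emph{Some rational Diophantine sextuples}, Glas. Mat. Ser. III \textbf{41} (2006), 195--203.

\bibitem{HTZ} B. He, A. Togb\'e and V. Ziegler, \emph{There is no Diophantine quintuple}, Trans. Amer. Math. Soc. \textbf{371} (2019), 6665--6709.

\bibitem{Kn} A. W. Knapp, \emph{Elliptic Curves}, Princeton University Press, 1992.

\bibitem{V} P. Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth problem}, Contemp. Math. \textbf{270} (2000), 261--274.

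\bibitem{XY} J. Xie and X. Yuan, \emph{The geometric Bombieri--Lang conjecture for ramified covers of abelian varieties}, arXiv:2308.08117.

\end{thebibliography}

\end{document}
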